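\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\msf}{\mathsf}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{\'Etale cohomology of algebraizable rigid analytic varieties via a change of adic topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of H.~Kato: the compactly supported higher direct images of an algebraizable constructible sheaf under an algebraizable morphism of rigid analytic varieties become quasi-constructible on a modification of the target.
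We obtain the theorem in its original generality and use no nearby cycles.
The main observation is that the locus $\{u\ne0\}$ in the generic fiber of a $\varpi$-adic completion maps to the generic fiber of the $\varpi u$-adic completion, which is quasi-compact.
Over the latter space, a standard d\'evissage reduces the problem to smooth morphisms and constant coefficients.
\end{abstract}

\section{Introduction}
The purpose of this article is to simplify the proof of the finiteness theorem of \cite{Kat20} on compactly supported direct images in rigid geometry.

\subsection{Finiteness after modification}
Let $k$ be a non-archimedean field with ring of integers $k^\circ$, and let $n$ be an integer invertible in $k^\circ$.
In characteristic zero, Huber \cite{Hub98} showed that quasi-constructible sheaves of $\Z/n\Z$-modules are stable under $R^i\msf f_!$ when $\msf f$ is a quasi-compact separated morphism of rigid analytic varieties whose target has dimension at most one.
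He treated locally algebraic morphisms to such targets, in any characteristic, in \cite{Hub07}.
The bound on the dimension cannot be dropped \cite[Example 2.2]{Hub98}.
Kato found that, in the algebraizable case, it can be traded for a modification of the target.
We write $(-)^\rig$ for the Raynaud generic fiber of the formal completion, and also for the pullback of a sheaf to it.

\begin{thm}[{\cite[Theorem 1.1]{Kat20}}]\label{main}
Let $f\colon X\to Y$ be a separated morphism of finite presentation between schemes of finite type over $k^\circ$, and let $\mc F$ be a constructible sheaf of $\Z/n\Z$-modules on the generic fiber of $X$.
For a suitable modification $\pi\colon Y'\to Y$, all the sheaves $\pi^{\rig*}R^if^\rig_!\mc F^\rig$ are quasi-constructible.
\end{thm}

We prove the stronger form \cite[Theorem 5.5]{Kat20}, which has no base field, allows supports and complexes, and gives strict quasi-constructibility. It is Theorem \ref{general} below.

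Kato's proof, which builds on work of Ito \cite{Ito24}, goes through nearby cycles over general bases.
He develops compactly supported direct images for vanishing topoi, constructs a comparison morphism to $Rf^\rig_!$, and identifies its stalks with Huber's comparison isomorphisms over valuation rings.
The modification and the finiteness are then supplied by Orgogozo's base change and constructibility theorems \cite{Org06}, which rest on de Jong's alteration of a morphism into a tower of nodal curves.

None of this enters our proof. In particular, we neither use nor reprove the comparison theorem \cite[Theorem 1.2]{Kat20}.
Besides the general formalism of \'etale cohomology, we need two results.
One is de Jong's theorem for varieties over a field.
The other is the constructibility of $R^i\msf f_!M$ for $\msf f$ \emph{smooth} and quasi-compact and $M$ finite constant \cite[Theorem 6.2.2]{Hub96}.
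Kato's proof does not use the second result, which is a formal consequence of Poincar\'e duality (see \cite[\S1.3]{Zav23}).
Our modification is the closure of the graph of finitely many rational functions.

\subsection{Change of adic topology}
For a noetherian ring $A$ and $t\in A$, put $Y=\Spec A$ and
\[
Y^{(t)}=\Spa(A[1/t],A^+).
\]
Here the image of $A$, with its $t$-adic topology, is a ring of definition of $A[1/t]$, and $A^+$ is its integral closure.
This is a quasi-compact analytic adic space.

To explain the idea, take $A=\Z_p[u]$, so that $Y^{(p)}$ is the unit disk over $\Q_p$, and suppose that $X\to Y$ is smooth where $pu\ne0$.
The theorem on smooth morphisms shows that $R^if^\rig_!\Z/n\Z$ is constructible on the punctured disk.
As the punctured disk is not quasi-compact, this allows infinitely many strata to accumulate at the origin, and the problem is to rule that out.
But $pu$ is a topologically nilpotent unit on the punctured disk, which therefore maps to $Y^{(pu)}$.
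Our family is pulled back from a family over $Y^{(pu)}$, and that family is still smooth, since $pu$ is invertible there.
Applying the same theorem over the quasi-compact space $Y^{(pu)}$ gives finitely many strata.
What makes this possible is that $Y^{(pu)}$ does not lie over $\Spa(\Q_p,\Z_p)$: it has additional points at which $p$ is not topologically nilpotent.

In general, we prove the following.

\begin{thm}[see Theorem \ref{generic}]\label{intro generic}
Let $A$ be a noetherian domain in which $n$ is invertible, $f\colon X\to Y=\Spec A$ a separated morphism of finite type, and $\mc F$ a constructible sheaf of $\Z/n\Z$-modules on $X$.
For all sufficiently divisible $t\in A\setminus\{0\}$, the compactly supported higher direct images of $\mc F$ under the induced morphism $X^{(t)}\to Y^{(t)}$ are constructible.
\end{thm}

Applying this along a stratification of the base, we find that $R^if^\rig_!\mc F^\rig$ is locally constant on the members of a finite partition defined by inequalities $|a|\le|b|$ between algebraic functions.
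It only remains to turn the ratios $[a:b]$ into morphisms to $\PP^1$.

The auxiliary techniques are well known.
Resolutions by direct images of constant sheaves come from \cite{SGA4}.
Reduction to the smooth case by alterations or resolution is standard; in rigid geometry, see \cite{BH22} and especially \cite{Ito24}, where it is combined with \cite[Theorem 6.2.2]{Hub96} over a punctured disk, and nearby cycles are used to control the puncture.
Converting inequalities into open subsets of a blow-up goes back to Raynaud \cite{Ray74}.
Enlarging a rigid space to a quasi-compact adic space with no base field is familiar, for a different purpose, from the weight space of \cite{AIP18}.
Our contribution is the use of $Y^{(t)}$, with $t$ depending on the family, to bound the number of strata.

\subsection{Organization of the article}
In \S\ref{sec prelim} we fix notation and state the results that we quote.
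Theorem \ref{intro generic} is proved in \S\ref{sec generic}, and Theorem \ref{main} in \S\ref{sec qc}.

\paragraph{Convention}
We put $\Lambda=\Z/n\Z$. Sheaves are \'etale sheaves of $\Lambda$-modules, and \emph{lisse} means locally constant of finite type.
Adic spaces are locally adic spectra of strongly noetherian Tate rings.
The integer $n$ is invertible on every scheme, and in $\mc O^+$ on every adic space, that we consider.
The restriction of a sheaf on an adic space $\msf S$ to a locally closed subset $\msf C$ is its pullback to the pseudo-adic space $(\msf S,\msf C)$.
A scheme is \emph{coherent} if it is quasi-compact and quasi-separated.

\section{Preliminaries on analytic adic spaces}\label{sec prelim}

\subsection{Adic spaces attached to schemes}
We use the terminology of \cite[\S3]{Kat20}.

\begin{defn}\label{adm}
Let $Y$ be a scheme and $Y_0$ a closed subset defined by an ideal of finite type.
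The pair $(Y,Y_0)$ is \emph{admissible} if the completion of $Y$ along $Y_0$ is locally of the form $\Spf R$, where $R$ has the $\varpi$-adic topology for some $\varpi\in R$ and $R[1/\varpi]$ is strongly noetherian.
An \emph{admissible triple} $(Y,Y_0,L_Y)$ is an admissible pair together with a constructible closed subset $L_Y\subset Y_0$.
A morphism $(X,X_0,L_X)\to(Y,Y_0,L_Y)$ is a morphism $f\colon X\to Y$ with $X_0=f^{-1}(Y_0)$ and $f(L_X)\subset L_Y$.
\end{defn}

For an admissible pair, the spaces $\Spa(R[1/\varpi],R^+)$, with $R^+$ the integral closure of $R$, glue to an adic space $Y^a$ \cite[1.9]{Hub96}.
There are two continuous maps $\lambda,\varphi\colon Y^a\to Y$.
For an affine open $V=\Spec B$ we have $\lambda^{-1}(V)=V^a$, and on this subset
\begin{equation}\label{two maps}
\lambda(y)=\{b\in B\mid |b(y)|<1\},\qquad \varphi(y)=\{b\in B\mid b(y)=0\}.
\end{equation}
The inverse image under $\lambda$ of a quasi-compact open subset is quasi-compact, and the inverse image under $\varphi$ of a closed subset is Zariski closed.
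The map $\varphi$ underlies a morphism of \'etale sites, and we put $\mc F^a=\varphi^*\mc F$.
To a triple one attaches the pseudo-adic space $(Y^a,\lambda^{-1}(L_Y))$.

If $X$ is of finite type over a noetherian ring $A$ and $t\in A$, then $(X,V(t))$ is admissible. We denote its adic space by $X^{(t)}$.
The following relative construction lets us compare these spaces for different topologies.

\begin{const}\label{rel}
An \emph{adic space over} a ring $A$ is an adic space $\msf S$ with a ring homomorphism $A\to\mc O^+(\msf S)$. No topology on $A$ is involved.
For $X=\Spec A[T_1,\dots,T_m]/J$, let $X_{\msf S}$ be the closed subspace defined by $J$ in the $m$-dimensional closed unit polydisk over $\msf S$.
It represents the functor $\msf T\mapsto\operatorname{Hom}_A(\mc O(X),\mc O^+(\msf T))$ on adic spaces over $\msf S$.
A principal open $D(h)\subset X$ gives the open subspace $\{|h|=1\}$, so by gluing we obtain
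\[
f_{\msf S}\colon X_{\msf S}\to\msf S
\]
for every separated morphism of finite type $f\colon X\to\Spec A$.
The morphism $f_{\msf S}$ is separated and of finite type, and (\ref{two maps}) again defines $\lambda,\varphi\colon X_{\msf S}\to X$.
The description by polydisks shows that $X_{\msf S}$ commutes with base change in $\msf S$, that it is unchanged by extension of scalars along a factorization $A\to A'\to\mc O^+(\msf S)$, and that $X_{\msf S}=X^a$ if $\msf S=Y^a$ for an admissible pair with $Y=\Spec A$.

For a closed subset $L\subset X$ and $\mc F\in D^b(X,\Lambda)$, we put
\[
\mc H^i_{\msf S}(X,L,\mc F)=R^if_{\msf S!}(\iota_*\iota^*\varphi^*\mc F),
\]
where $\iota$ is the inclusion of the closed subset $\lambda^{-1}(L)$ in $X_{\msf S}$. We omit $L$ when $L=X$.
\end{const}

\subsection{Review of standard results}
A sheaf on a quasi-compact quasi-separated adic space is \emph{constructible} if it is lisse on the members of a finite partition into locally closed constructible subsets.
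Constructible sheaves are stable under kernels, cokernels and extensions \cite[2.7]{Hub96}.
We use the following results from \cite{Hub96}, none of which requires a base field.

\begin{itemize}
\item[(H1)] For separated morphisms of finite type, $R\msf f_!$ is compatible with composition. It equals $R\msf f_*$ for proper morphisms and extension by zero for open immersions. It commutes with arbitrary base change, and its cohomological dimension is at most $2\operatorname{dim.tr}\msf f$ (\S5.4, Theorems 5.3.9 and 5.4.6, Proposition 5.5.8).
\item[(H2)] If $g\colon W\to X$ is a proper morphism of schemes of finite type over a noetherian ring $A$ and $t\in A$, then $g^{(t)}\colon W^{(t)}\to X^{(t)}$ is proper and $\varphi^*Rg_*\cong Rg^{(t)}_*\varphi^*$ (Proposition 1.9.6, Theorem 3.7.2).
\item[(H3)] A morphism $(\msf S',\msf C')\to(\msf S,\msf C)$ of pseudo-adic spaces induces an equivalence of \'etale topoi if $\msf C'\to\msf C$ is a homeomorphism and the extensions of completed residue fields at the points of $\msf C'$ are finite and purely inseparable (Proposition 2.3.7).
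\item[(H4)] If $\msf f$ is smooth, separated and quasi-compact and $M$ is a finite $\Lambda$-module, then the sheaves $R^i\msf f_!M$ are constructible (Theorem 6.2.2).
\end{itemize}

By (H1), the sheaves $\mc H^i_{\msf S}(X,L,\mc F)$ commute with pullback along any morphism of adic spaces over $A$.
They vanish for $i$ outside a finite range independent of $\msf S$, because the dimensions of the polydisks in Construction \ref{rel} do not depend on $\msf S$.

For schemes, we use the base change and finiteness theorems for proper morphisms, standard limit arguments, and the following two results.

\begin{itemize}
\item[(S1)] A constructible sheaf on a noetherian scheme $X$ embeds in a finite direct sum of sheaves $p_*M$, where $p\colon Z\to X$ is finite, $Z$ is integral, and $M$ is a finite $\Lambda$-module \cite[IX.2.14]{SGA4}.
\item[(S2)] An integral separated scheme of finite type over a perfect field receives a proper, surjective, generically finite morphism from a smooth quasi-projective variety \cite[Theorem 4.1]{dJ96}.
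\end{itemize}

\section{Generic constructibility}\label{sec generic}
In this section, $A$ is a noetherian domain with field of fractions $K$, and $Y=\Spec A$.
A statement holds \emph{for sufficiently divisible $t$} if it holds for all nonzero multiples $t$ of some nonzero element of $A$.
Finitely many such statements hold simultaneously for sufficiently divisible $t$.

\begin{thm}\label{generic}
Let $X$ be a separated $A$-scheme of finite type, $L\subset X$ a closed subset, and $\mc F\in D^b_c(X,\Lambda)$.
For sufficiently divisible $t$, all the sheaves $\mc H^i_{Y^{(t)}}(X,L,\mc F)$ are constructible.
\end{thm}

Call $\mc F\in D^b_c(X,\Lambda)$ \emph{good} if, for each fixed $i$, the sheaf $\mc H^i_{Y^{(t)}}(X,\mc F)$ is constructible for sufficiently divisible $t$.
We record three formal properties.
\begin{itemize}
\item[(a)] Good complexes form a triangulated subcategory, by the long exact sequence.
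\item[(b)] If $g\colon W\to X$ is proper, then $\mc G\in D^b_c(W,\Lambda)$ is good if and only if $Rg_*\mc G$ is good, by (H1) and (H2).
\item[(c)] If $X_K$ is empty, every complex is good. Indeed $X[1/t]$, and hence $X^{(t)}$, is empty for sufficiently divisible $t$.
\end{itemize}

\begin{lem}\label{alter}
Let $Z$ be an integral separated $A$-scheme of finite type.
There is a proper surjection $W\to Z$ with $\dim W_K=\dim Z_K$ such that every finite constant sheaf on $W$ is good.
\end{lem}

\begin{proof}
If $Z_K$ is empty, take $W=Z$.
Otherwise, apply (S2) to the reduced base change of $Z$ to the perfect closure of $K$, and descend the result to a finite purely inseparable extension $K'$ of $K$.
We get a smooth quasi-projective $K'$-scheme $Z'$ of dimension $\dim Z_K$ and a proper surjection $Z'\to Z_{K'}$.

Let $q$ be a power of the characteristic exponent of $K$ with $K'^q\subset K$.
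Choose finitely many generators of $K'/K$, scaled so that their $q$-th powers lie in $A$, and let $A'$ be the $A$-algebra they generate.
Then $A'$ is finite over $A$, $A'^q\subset A$, and $A'\otimes_AK=K'$.
Put $Y'=\Spec A'$.
Embed $Z'$ as a closed subscheme of $\PP^N\times Z_{K'}$, and let $W$ be its schematic closure in $\PP^N\times Z_{A'}$.
Then $W_K=Z'$, and $W\to Z$ is proper and dominant, hence surjective.

For sufficiently divisible $t\in A$, the morphism $W[1/t]\to Y'[1/t]$ is smooth.
Consider
\[
W^{(t)}\xrightarrow{\ h\ }Y'^{(t)}\xrightarrow{\ \rho\ }Y^{(t)}.
\]
Since $t$ is invertible on $Y'^{(t)}$, the Jacobian criterion shows that $h$ is smooth.
By (H4), $R^ih_!M$ is constructible for every finite $\Lambda$-module $M$.
The morphism $\rho$ is finite, and since $A'^q\subset A$, it is a homeomorphism with purely inseparable residue field extensions.
By (H3), it induces an equivalence of \'etale topoi over every locally closed subset of $Y^{(t)}$.
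Hence $R^i(\rho h)_!M=\rho_*R^ih_!M$ is constructible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
We first show that every object of $D^b_c(X,\Lambda)$ is good, by induction on $d=\dim X_K$.
The induction starts with (c), so we assume $d\ge0$.

We claim that every constructible sheaf on $X$ embeds in a good constructible sheaf.
By (S1), it is enough to treat $p_*M$ with $p\colon Z\to X$ finite and $Z$ integral.
Take $W\to Z$ as in Lemma \ref{alter}, and let $g\colon W\to X$ be the composite.
As $W\to Z$ is surjective, $p_*M\to g_*M$ is injective.
The complex $Rg_*M$ is good by (b).
For $j>0$, the sheaf $R^jg_*M$ is supported on the closed subset $X_1\subset X$ over which the fibers of $g$ have positive dimension.
Since $\dim W_K\le d$, we have $\dim (X_1)_K<d$.
So these sheaves are good, by the induction hypothesis and (b) for the inclusion of $X_1$.
By (a), $g_*M$ is good, which proves the claim.

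Consequently, a constructible sheaf $\mc F$ has a resolution $\mc F\to\mc G^0\to\mc G^1\to\cdots$ by good constructible sheaves.
For a fixed $i\ge0$, the cone of $\mc F\to[\mc G^0\to\cdots\to\mc G^{i+1}]$ has cohomology only in degree $i+1$.
Thus, for every $t$,
\[
\mc H^i_{Y^{(t)}}(X,\mc F)\cong\mc H^i_{Y^{(t)}}(X,[\mc G^0\to\cdots\to\mc G^{i+1}]).
\]
The bounded complex on the right is good by (a).
Hence $\mc F$ is good, and by (a) so is every object of $D^b_c(X,\Lambda)$.
This completes the induction.

Finally, the excision sequence
\[
\cdots\to\mc H^i_{Y^{(t)}}(X\setminus L,\mc F)\to\mc H^i_{Y^{(t)}}(X,\mc F)\to\mc H^i_{Y^{(t)}}(X,L,\mc F)\to\cdots
\]
gives the assertion for each fixed $i$.
Only finitely many $i$, independent of $t$, contribute, so the theorem follows.
\end{proof}

\section{Quasi-constructibility}\label{sec qc}
In \S\ref{ssec cells} we describe the direct images on the unmodified base.
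In \S\ref{ssec mod} we construct the modification and deduce the finiteness theorem.

\subsection{Partitions by inequalities}\label{ssec cells}
The next lemma is the change of topology described in the introduction.

\begin{lem}\label{change}
Let $A$ be a finitely generated ring, $\varpi\in A$, and $t\in\varpi A$.
Let $\msf Z$ be an adic space over $A$ on which $\varpi$ is locally topologically nilpotent and $t$ vanishes nowhere.
Then there is a morphism $\msf Z\to(\Spec A)^{(t)}$ of adic spaces over $A$.
\end{lem}

\begin{proof}
Let $\Spa(R,R^+)\subset\msf Z$ be an affinoid open, with $R$ a complete Tate ring in which $\varpi$ is topologically nilpotent.
The image of $A$ in $R$ is generated by finitely many power-bounded elements, so it is bounded.
Hence every neighborhood of $0$ in $R$ contains the image of $\varpi^mA$, and therefore that of $t^mA$, for large $m$.
Moreover $t$ is a unit of $R$, as it vanishes nowhere.
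Thus $A\to R^+$ extends to a continuous homomorphism $(A[1/t],A^+)\to(R,R^+)$.
This extension is unique, so the resulting morphisms glue.
\end{proof}

\begin{defn}
Let $\msf S$ be an adic space over $A$, and let $E\subset A$ be a finite subset containing $0$.
Call two points of $\msf S$ equivalent if they satisfy the same inequalities $|a|\le|b|$ with $a,b\in E$.
The finitely many equivalence classes are the \emph{$E$-cells} of $\msf S$.
\end{defn}

Each element of $E$ vanishes either everywhere or nowhere on a given cell.
A cell is a finite intersection of open sets $\{|a|\le|b|\ne0\}$ and complements of such sets, so it is locally closed.

\begin{prop}\label{cells}
Let $A$ be a finitely generated $\Z[1/n]$-algebra and $\varpi\in A$.
Let $X$ be a separated $A$-scheme of finite type, $L\subset X$ a closed subset, and $\mc F\in D^b_c(X,\Lambda)$.
There is a finite subset $E\subset A$ containing $0$ with the following property.
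If $\msf S$ is an adic space over $A$ on which $\varpi$ is locally a topologically nilpotent unit, then all the sheaves $\mc H^i_{\msf S}(X,L,\mc F)$ are lisse on every $E$-cell.
\end{prop}

\begin{proof}
We drop $(X,L,\mc F)$ from the notation.
For each prime $\mf p$ of $A$ not containing $\varpi$, apply Theorem \ref{generic} over $A/\mf p$.
We obtain $t_{\mf p}\in\varpi A\setminus\mf p$ such that all the sheaves $\mc H^i_{\msf T_{\mf p}}$ are constructible on
\[
\msf T_{\mf p}=(\Spec A/\mf p)^{(t_{\mf p})}.
\]
Since $\msf T_{\mf p}$ is affinoid and almost all of these sheaves vanish, they are all lisse on the members of one finite partition into locally closed strata, each a finite Boolean combination of rational subsets.
A rational subset is defined by finitely many inequalities $|a|\le|b|\neq0$ with $a,b\in(A/\mf p)[1/t_{\mf p}]$.
After multiplying by a power of $t_{\mf p}$, we may lift $a$ and $b$ to $A$.
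Let $E_{\mf p}\subset A$ consist of all these lifts, together with $0$, $t_{\mf p}$, and finitely many generators of $\mf p$.

The constructible subset $V(\mf p)\cap D(t_{\mf p})$ of $\Spec A[1/\varpi]$ contains $\mf p$.
By compactness of the constructible topology, finitely many of these subsets cover $\Spec A[1/\varpi]$.
Let $E$ be the union of the corresponding sets $E_{\mf p}$.

Now let $\msf C$ be an $E$-cell of $\msf S$.
For one of the chosen primes $\mf p$, it meets the locally closed adic subspace $\msf Z\subset\msf S$ defined by $\mf p=0$ and $t_{\mf p}\ne0$.
By the choice of $E$, it is then contained in $\msf Z$.
Lemma \ref{change} gives a morphism $\msf Z\to\msf T_{\mf p}$ over $A/\mf p$.
By base change, $\mc H^i_{\msf S}$ and $\mc H^i_{\msf T_{\mf p}}$ both pull back to $\mc H^i_{\msf Z}$.
Again by the choice of $E$, the cell $\msf C$ maps into a single stratum of $\msf T_{\mf p}$.
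Hence $\mc H^i_{\msf S}$ is lisse on $(\msf Z,\msf C)$, which has the same \'etale topos as $(\msf S,\msf C)$ by (H3).
\end{proof}

\subsection{Modification and finiteness}\label{ssec mod}
We recall two definitions from \cite[\S5]{Kat20}.

\begin{defn}
\begin{enumerate}
\item A \emph{modification} is a proper surjection that is an isomorphism over a dense open subscheme and sends generic points to generic points.
\item A sheaf on a quasi-compact quasi-separated analytic pseudo-adic space is \emph{strictly quasi-constructible} if it is lisse on every intersection $\msf L_\mu\cap\msf Z_\nu$, for some finite partition $\{\msf L_\mu\}$ into locally closed constructible subsets and some finite partition $\{\msf Z_\nu\}$ into Zariski locally closed subsets.
A bounded complex is strictly quasi-constructible if its cohomology sheaves are.
\end{enumerate}
\end{defn}

Such sheaves are in particular quasi-constructible in the sense of \cite[Definition 1.1]{Hub98}, where the stratifications are only required to exist \'etale locally.

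\begin{lem}\label{graph}
Let $(Y,Y_0)$ be an admissible pair, where $Y$ is coherent and has finitely many irreducible components.
For $1\le\alpha\le N$, let $a_\alpha,b_\alpha$ be functions on an affine open $V_\alpha\subset Y$.
There are a modification $\pi\colon Y'\to Y$ and quasi-compact open subsets $O_\alpha\subset Y'$ such that, for every $y\in(\pi^{-1}V_\alpha)^a$,
\begin{equation}\label{ineq}
|a_\alpha(y)|\le|b_\alpha(y)|\iff a_\alpha(y)=0\ \text{ or }\ \lambda(y)\in O_\alpha.
\end{equation}
\end{lem}

\begin{proof}
Put $D_\alpha=D(a_\alpha)\cup D(b_\alpha)\subset V_\alpha$.
For each generic point $\eta$ of $Y$, choose an affine open neighborhood $U_\eta$ that meets no other irreducible component and lies in every $D_\alpha$ containing $\eta$.
The disjoint union $U$ of the $U_\eta$ is a dense quasi-compact open subscheme of $Y$.
Define $U\to(\PP^1)^N$ by taking its $\alpha$-th component on $U_\eta$ to be $[a_\alpha:b_\alpha]$ if $\eta\in D_\alpha$, and $[0:1]$ otherwise.
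Let $Y'\subset Y\times(\PP^1)^N$ be the schematic closure of the graph.
The projection $\pi\colon Y'\to Y$ is proper, it is an isomorphism over $U$, and $\pi^{-1}(U)$ is dense in $Y'$.
So $\pi$ is a modification.

Fix $\alpha$, write $[x_0:x_1]\colon Y'\to\PP^1$ for the $\alpha$-th projection, and let $O_\alpha$ be the locus where $x_1$ is invertible.
The section $a_\alpha x_1-b_\alpha x_0$ vanishes at each generic point of $\pi^{-1}V_\alpha$, hence at each of its points.
Given $y$, trivialize $\mc O(1)$ near $\lambda(y)$. Then
\[
a_\alpha(y)x_1(y)=b_\alpha(y)x_0(y),\qquad\max(|x_0(y)|,|x_1(y)|)=1.
\]
If $\lambda(y)\in O_\alpha$, then $|x_1(y)|=1$, and so $|a_\alpha(y)|\le|b_\alpha(y)|$.
Otherwise $|x_1(y)|<1=|x_0(y)|$, and so $|b_\alpha(y)|<|a_\alpha(y)|$ unless $a_\alpha(y)=0$.
\end{proof}

\begin{thm}\label{general}
Let $f\colon(X,X_0,L_X)\to(Y,Y_0,L_Y)$ be a morphism of admissible triples, and let $f^a$ be the induced morphism of pseudo-adic spaces.
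Suppose that $Y$ is coherent with finitely many irreducible components, that $n$ is invertible on $Y$, and that $f$ is separated and of finite presentation.
For every $\mc F\in D^b_c(X,\Lambda)$, there is a modification $\pi\colon Y'\to Y$ such that $\pi^{a*}Rf^a_!\mc F^a$ is strictly quasi-constructible.
\end{thm}

\begin{proof}
By base change, we may assume $L_Y=Y_0$; the general case follows by restricting the partitions to $\lambda^{-1}(\pi^{-1}L_Y)$.

Cover $Y_0$ by finitely many affine opens $V=\Spec B$ of $Y$ whose completions $\Spf R$ are as in Definition \ref{adm}, and fix one of them.
Changing $\varpi\in R$ by an element of $\varpi^2R$ multiplies it by a unit, so we may assume that $\varpi$ comes from $B$.
The restriction of $(X,L_X,\mc F)$ over $V$ descends to a finitely generated $\Z[1/n]$-subalgebra $A\subset B$ containing $\varpi$.
For the scheme and the closed subset, this is \cite[\S8]{EGA}.
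For $\mc F$, it follows by induction on the amplitude, since constructible sheaves descend and their Ext groups commute with the limit \cite[VII.5, IX.2.7]{SGA4}.

Apply Proposition \ref{cells} to the descended data and to $\msf S=V^a$.
By Construction \ref{rel}, the sheaves $\mc H^i_{\msf S}$ are the restrictions of $R^if^a_!\mc F^a$ to $V^a$.
Thus almost all of these restrictions vanish, and there is a finite set $E_V\subset B$ such that all of them are lisse on every $E_V$-cell of $V^a$.

Apply Lemma \ref{graph} to the family $(V_\alpha,a_\alpha,b_\alpha)$ of all triples $(V,a,b)$ with $V$ in our cover and $a,b\in E_V$.
Let $F_\alpha$ be the closure in $Y$ of the zero set of $a_\alpha$ in $V_\alpha$.
Let $\{\msf L_\mu\}$ be the partition of $Y'^a$ according to membership in the quasi-compact open subsets $\lambda^{-1}(\pi^{-1}V_\alpha)$ and $\lambda^{-1}(O_\alpha)$.
Let $\{\msf Z_\nu\}$ be the partition according to membership in the Zariski closed subsets $\varphi^{-1}(\pi^{-1}F_\alpha)$.
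Both are finite, the $\msf L_\mu$ are locally closed and constructible, and the $\msf Z_\nu$ are Zariski locally closed.

Each $\msf L_\mu$ lies in $(\pi^{-1}V)^a$ for some $V$ in the cover.
On this open set, $\varphi^{-1}(\pi^{-1}F_\alpha)$ is the zero set of $a_\alpha$ whenever $V_\alpha=V$.
By (\ref{ineq}), all points of $\msf L_\mu\cap\msf Z_\nu$ therefore satisfy the same inequalities $|a|\le|b|$ with $a,b\in E_V$.
So $\pi^a$ maps $\msf L_\mu\cap\msf Z_\nu$ into a single $E_V$-cell, and every $\pi^{a*}R^if^a_!\mc F^a$ is lisse on $\msf L_\mu\cap\msf Z_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The underlying space of $Y$ is the union of its two fibers over $\Spec k^\circ$, so it is noetherian.
In particular, $Y$ is coherent and has finitely many irreducible components.
The generic fiber of $X$ is a quasi-compact open subscheme, so the extension of $\mc F$ by zero to $X$ is constructible.
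Apply Theorem \ref{general} to this extension, taking $L_X=X_0$ and $L_Y=Y_0$ to be the closed fibers.
\end{proof}

\end{document}
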